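# Energy Efficiency of Causal Power Control in Fading Channels under QoS Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy needed to send one bit under a statistical quality of service (QoS) constraint is studied when both ends of a link have causal channel side information (CSI). Gursoy, Qiao and Velipasalar found the minimum bit energy for independent frames and for power policies that use only the current gain. Both restrictions are removed here. For every stationary ergodic fading process, the optimal effective capacity is shown to be the smaller of the water-filling capacity and a ceiling that does not depend on the power. The ceiling is characterized by a stopping problem and evaluated for broad classes of fading, which gives the minimum bit energy and the wideband slope. The value of remembering $m$ gains is then determined for independent frames. At fixed bandwidth, the loss from water-filling is asymptotic to an explicit constant times $1/m$. In wideband Rayleigh fading, the minimum bit energy is $\ln 2/(\ln m+o(1))$ for every QoS exponent.

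## I. Introduction

A wireless transmitter saves energy by waiting for good channel states, but waiting fills its buffer. The effective capacity of Wu and Negi [1] measures this conflict. It is the largest constant arrival rate at which the backlog tail decays with a prescribed exponent $\theta$.

Tang and Zhang [2] maximized the effective capacity over power policies that depend on the current gain. Gursoy, Qiao and Velipasalar [3] combined this policy with Verdú's low-SNR analysis [4]. Their Theorem 5 gives the wideband minimum bit energy with transmitter CSI. It is positive for every $\theta>0$, although the unconstrained value is zero when the gain is unbounded. Later work treats multiple antennas [5], random arrivals [6] and general input distributions [7].

Policies that observe the buffer have been studied separately. Berry and Gallager [8] approached the water-filling power as the mean delay grows, by switching transmission modes at a buffer threshold. Queue-aware policies were also designed in [9] to reduce overflow. Closest to our work, Li, Chen and Letaief [10] showed that in independent Rayleigh fading the backlog tail can decay faster than any exponential at some finite average power. Scheduling a single packet before a deadline is treated in [11] and [12]. These works suggest that memory should help. To our knowledge, they determine neither the optimal effective capacity for dependent fading nor the effect of a limited channel memory.

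In this paper, we optimize over all causal policies. For every stationary ergodic fading process, power, bandwidth and $\theta>0$, we prove that
$$C_E=\min\Big\{C_{\rm WF},\ \frac{\kappa}{\theta T}\Big\}.$$
Here $C_{\rm WF}$ is the water-filling capacity, $T$ is the frame duration, and $\kappa$ does not depend on the power. The ceiling $\kappa$ is infinite for ergodic Rayleigh and Rician Gaussian processes with any Doppler spectrum. It can nevertheless be zero for a process with Rayleigh marginals. We also obtain matching upper and lower asymptotics for policies that remember $m$ gains. The problem solved in [3] is the case $m=1$.

Sections II and III give the model and preliminaries. Section IV determines the effective capacity, and Section V derives the bit energy and slope. Section VI treats finite memory, and Section VII concludes.

## II. System Model

Time is divided into frames of duration $T$, and the bandwidth is $B$. The fading coefficient $h_i$ is constant in frame $i$, and $\{h_i\}_{i\in\mathbb Z}$ is stationary and ergodic. We put $z_i=|h_i|^2$, write $z$ for a generic gain, and assume that its essential supremum $z_{\max}$ is positive. As in [3], power $P_i$ gives the service rate
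$$R_i=B\log_2\Big(1+\frac{P_iz_i}{N_0B}\Big).$$

A *causal policy* makes $P_i$ a fixed measurable function of $(h_i,h_{i-1},\dots)$, subject to $\mathbb EP_i\le\bar P$. It has *memory $m$* if it uses only $h_{i-m+1},\dots,h_i$.

We use the normalized quantities
$$\beta=\frac{\theta TB}{\ln2},\qquad s=\frac{\theta T\bar P}{N_0\ln 2},\qquad X_i=\theta TR_i .$$
A policy is then a stationary causal service process $X\ge0$, and the power constraint reads
$$\mathcal P(X):=\mathbb E\frac{\chi(X_0)}{z_0}\le s,\qquad \chi(x)=\beta(e^{x/\beta}-1).$$
We set $0/0=0$ and $x/0=\infty$ for $x>0$. We also allow $\beta=\infty$, with $\chi(x)=x$.

## III. Preliminaries

### A. Effective Capacity

With $S_n=X_1+\dots+X_n$, define
$$\Lambda(X)=\liminf_{n\to\infty}-\frac1n\ln\mathbb Ee^{-S_n},\qquad \Lambda_\beta(s)=\sup_{\mathcal P(X)\le s}\Lambda(X).$$
The optimal effective capacity is $C_E=\Lambda_\beta(s)/(\theta T)$. We write $\Lambda^{(m)}_\beta(s)$ for the supremum over policies of memory $m$.

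For a normalized arrival rate $r>0$, Loynes' stationary backlog [13] is
$$Q^X_t=\sup_{k\ge0}\sum_{i=t-k+1}^t(r-X_i).$$
The backlog in bits is $Q^X_t/\theta$. Hence $\mathbb Ee^{Q_0^X}<\infty$ guarantees a tail of order $e^{-\theta q}$ at level $q$. The following facts are standard.

**Lemma 1.** *We have $\Lambda(X)\le\mathbb EX_0$ and*
$$\Lambda(X)>r\ \Longrightarrow\ \mathbb Ee^{Q^X_0}<\infty\ \Longrightarrow\ \Lambda(X)\ge r .$$
*If $\mathbb EX_0>r$, then $Q_0^X<\infty$ almost surely.*

*Proof:* The first claim is Jensen's inequality. The implications follow from $\mathbb Ee^{Q^X_0}\le\sum_{k\ge0}e^{rk}\mathbb Ee^{-S_k}$ and $rn-S_n\le Q^X_n$. The last claim follows from the ergodic theorem. ∎

Let $W_\beta(s)=\sup\{\mathbb EX_0:\mathcal P(X)\le s\}=\theta TC_{\rm WF}$. Conditioning on $z_0$ shows that memory does not increase this supremum. For finite $\beta$ it is attained by water-filling [14]:
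$$Y_i=\beta\ln^+\frac{z_i}{\lambda},\qquad \mathbb E\Big(\frac1\lambda-\frac1z\Big)^+=\frac s\beta=\mathrm{SNR}.\tag{1}$$
When $W_\beta$ is finite, it is concave with derivative $\lambda$. Moreover, $W_\beta(s)$ increases to $W_\infty(s)=sz_{\max}$ as $\beta\to\infty$.

### B. Spectral Efficiency vs. Bit Energy

The bit energy is
$$\frac{E_b}{N_0}=\frac{\bar P}{N_0C_E}=\frac{s\ln2}{\Lambda_\beta(s)}.\tag{2}$$
It is nonincreasing in $B$, because $\chi$ decreases with $\beta$. Its wideband minimum is therefore its limit as $B\to\infty$ with $\bar P$ fixed. The wideband slope $\mathcal S_0$ is the slope of $C_E/B$ against $E_b/N_0$ at zero spectral efficiency, in bits/s/Hz per 3 dB.

In this notation, the bit energy formula of [3, Theorem 5] states that for independent frames
$$\lim_{\beta\to\infty}\Lambda_\beta^{(1)}(s)=-\ln\mathbb E\min\{1,\alpha/z\},\qquad\text{where }\ \mathbb E\frac{\ln^+(z/\alpha)}z=s.\tag{3}$$

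## IV. Effective Capacity with Causal Power Control

### A. The General Formula

Let $\tau\ge1$ be a stopping time for the filtration $\sigma(h_j:j\le i)$, and let $\tau_j$ be the same rule applied to $(h_{i+j})_i$. Release one job after every frame, and send job $j$ in frame $j+\tau_j$. Let $K_t$ count the jobs sent in frame $t$. Define the *ceiling*
$$\kappa_\beta=\sup\{r>0:\ \mathbb Ee^{r\tau}<\infty\text{ and }\mathcal P(rK)<\infty\text{ for some }\tau\},\tag{4}$$
with $\sup\emptyset=0$. It does not involve $s$, and it is nondecreasing in $\beta$.

By stationarity, $\mathbb E[K_0/z_0]=\sum_k\mathbb E[1/z_k;\tau=k]=\mathbb E[1/z_\tau]$. Hence
$$\kappa_\infty=\sup\{r>0:\ \mathbb Ee^{r\tau}<\infty\text{ and }\mathbb E[1/z_\tau]<\infty\text{ for some }\tau\}.\tag{5}$$
Also, $K_0$ is at most the largest $k$ with $\tau_{-k}=k$. Summing over $k$ in the same way gives
$$\mathcal P(rK)\le\mathbb E[\chi(r\tau)/z_\tau].\tag{6}$$

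**Lemma 2.** $\kappa_\beta=\sup\{\Lambda(X):\mathcal P(X)<\infty\}$.

*Proof:* Let $r$ and $\tau$ be admissible in (4). Let $A$ be the largest $k\geq1$ with $\tau_{-k}>k$, or zero if there is none. At most $A$ of the earlier jobs are unsent after frame 0, so $Q_0^{rK}\le rA$. Since
$$\mathbb Ee^{rA}\le1+\sum_{k\ge1}e^{rk}\,\mathbb P(\tau>k)<\infty,$$
Lemma 1 gives $\Lambda(rK)\ge r$.

Conversely, suppose that $\mathcal P(X)<\infty$ and $\Lambda(X)>r$. The cumulative departures $D_t=rt-Q^X_t$ are nondecreasing, and $V:=D_0-D_{-1}\le X_0$. For $x\in(0,1)$, let $\tau$ be the first $t$ with $D_t\ge rx$. Then $\tau\ge1$ and
$$\mathbb P(\tau>n)\le\mathbb P\big(Q_0^X>r(n-1)\big),$$
so $\mathbb Ee^{r\tau}<\infty$ by Lemma 1.

The corresponding count $K_0^x$ is the number of integers $j$ with $r(j+x)\in(D_{-1},D_0]$. Thus $rK^x_0\le V+r$ and $\int_0^1rK_0^x\,dx=V$. The ratio $\chi(y)/y=\int_0^1e^{ty/\beta}dt$ is nondecreasing. It grows by a factor of at most $e^{r/\beta}$ when $y$ increases by $r$. Therefore
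$$\int_0^1\chi(rK_0^x)\,dx\le e^{r/\beta}\chi(V)\le e^{r/\beta}\chi(X_0).$$
By Fubini's theorem, $\mathcal P(rK^x)<\infty$ for some $x$. Hence $r\le\kappa_\beta$. ∎

**Theorem 1.** *For every stationary ergodic fading process, every $s>0$ and every $\beta\in(0,\infty]$,*
$$\Lambda_\beta(s)=\min\{W_\beta(s),\kappa_\beta\}.$$

*Proof:* Lemmas 1 and 2 give the upper bound. For the lower bound, fix $0<r<\min\{W_\beta(s),\kappa_\beta\}$. Choose a service $Y$ with $\mathbb EY_0>r$ and $\mathcal P(Y)<s$; scaling by a factor slightly below one makes the second inequality strict. By Lemma 2, choose $Z$ with $\Lambda(Z)>r$ and $\mathcal P(Z)<\infty$.

We use a threshold switch, as in [8], but drive it by the virtual backlog of $Y$:
$$X_t=\max\big\{Y_t,\ Z_t\,1\{Q^Y_t>b\}\big\}.\tag{7}$$
This service is stationary and causal, and
$$\mathcal P(X)\le\mathcal P(Y)+\mathbb E\big[\chi(Z_0)/z_0;\ Q_0^Y>b\big].$$
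Since $Q_0^Y$ is almost surely finite, dominated convergence gives $\mathcal P(X)\le s$ for large $b$.

Consider a sum $\sum_{i=-k+1}^0(r-X_i)$, and let $j$ be its last index with $Q_j^Y\le b$. The terms up to $j$ total at most $Q_j^Y\le b$, because $X\ge Y$. The later terms have $X_i\ge Z_i$, so they total at most $Q_0^Z$. If there is no such $j$, the whole sum is at most $Q_0^Z$. Thus
$$Q_0^X\le b+Q_0^Z.\tag{8}$$
Lemma 1 now gives $\mathbb Ee^{Q_0^X}<\infty$ and $\Lambda(X)\ge r$. ∎

*Remark 1:* Suppose that a peak power limit is added, and let $Z$ be the service at constant peak power. It dominates every admissible service. The same proof shows that the optimum is the smaller of $\Lambda(Z)$ and the largest mean service under both power constraints.

### B. Evaluation of the Ceiling

No service is possible at zero gain. Hence Lemma 2 gives
$$\kappa_\beta\le\bar\kappa:=\liminf_{n\to\infty}-\frac1n\ln\mathbb P(z_1=\dots=z_n=0).$$

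**Theorem 2.** *We have $\kappa_\beta=\bar\kappa$ for all $\beta\in(0,\infty]$ in each of the following cases. In (a) and (b), the common value is infinite.*

*(a) Either $\mathbb E[1/z]<\infty$, or $\mathbb E(z_1+\dots+z_d)^{-p}<\infty$ for some $d\ge1$ and $p>1$.*

*(b) The process $\{h_i\}$ is proper complex Gaussian, with any mean and spectrum consistent with ergodicity.*

*(c) There are $C$ and $g\ge0$ such that $\mathbb P(F\cap G)\le C\,\mathbb P(F)\mathbb P(G)$ for all $F\in\sigma(z_i:i\le0)$ and $G\in\sigma(z_i:i>g)$.*

*Proof:* (a) If $\mathbb E[1/z]<\infty$, take $\tau=1$. Otherwise take $\tau=\min\{k\geq 1:z_k>e^{-k^2}\}$, and put $M_k=z_{k-d+1}+\dots+z_k$. For $k\ge d$, the event $\{\tau>k\}$ forces $M_k\le de^{-(k-d+1)^2}$. By Markov's inequality, $\mathbb P(\tau>k)$ decays faster than any exponential.

On $\{\tau=k\}$ with $k\geq d$, each of the preceding $d-1$ gains is at most $e^{2dk}z_k$. So $M_k\le de^{2dk}z_k$, and Hölder's inequality gives
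$$\mathbb E[1/z_k;\tau=k]\le de^{2dk}\,\|1/M_d\|_p\,\mathbb P(\tau\ge k)^{1-1/p}.$$
For $k<d$, we have $1/z_k\le e^{d^2}$ on $\{\tau=k\}$. Thus $\mathbb Ee^{c\tau}$ and $\mathbb E[e^{c\tau}/z_\tau]$ are finite for every $c$. By (6), $\kappa_\beta=\infty$.

(b) A constant process satisfies (a). Otherwise $(h_1,h_2)$ has a nonsingular covariance matrix. Indeed, if it were singular, $|h_i-\mathbb Eh_i|$ would be a nonconstant invariant random variable, contradicting ergodicity. So $(h_1,h_2)$ has a bounded density on $\mathbb R^4$, and (a) holds with $d=2$ and $p=3/2$.

(c) Transmit at constant power. Keep $n$ blocks of $k$ frames separated by gaps of $g$ frames, and apply the hypothesis repeatedly. This gives $\mathbb Ee^{-S_{n(k+g)}}\le(C\,\mathbb Ee^{-S_k})^n$. As the power grows, $\mathbb Ee^{-S_k}$ tends to $\mathbb P(z_1=\dots=z_k=0)$. By Lemma 2,
$$\kappa_\beta\ge-\frac{\ln\big(C\,\mathbb P(z_1=\dots=z_k=0)\big)}{k+g}.$$
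Now let $k\to\infty$. ∎

Case (a) requires no mixing. Case (c) includes independent frames, for which $\bar\kappa=-\ln\mathbb P(z=0)$. It also includes every function of an irreducible finite-state Markov chain.

*Remark 2:* If $\kappa_\beta=\infty$, a single policy makes the tail decay faster than every exponential, at any $r<W_\beta(s)$. For each $l\ge1$, take a rule admissible in (4) at level $lr$, and put $Z^{(l)}=rK$. By the proof of Lemma 2, its backlog $Q$ satisfies $\mathbb Ee^{lQ}<\infty$. Insert all the $Z^{(l)}$ into the maximum in (7), with thresholds $b_l$ growing fast enough to keep the total power below $s$. Then (8) holds for every $l$. This covers independent Nakagami fading with shape parameter in $[1/2,1)$, for which [10] guarantees only an exponential tail.

The next example shows that the conclusion of Theorem 2 can fail without its hypotheses.

**Example 1.** Let the gain be constant on the intervals of a stationary renewal process whose interval length satisfies $\mathbb P(H\ge n)=n^{-2}$. Give the intervals independent unit exponential gains. This process is ergodic and has Rayleigh marginals. The interval containing frame 1 also contains frame $n$ with probability at least $c/n$, for some $c>0$.

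Suppose that $\mathbb Ee^{2\epsilon\tau}<\infty$ for some $\epsilon>0$. Let $F_n$ be the event that this interval contains frame $n$ and that $e^{-\epsilon n}<z_1\le e^{-\epsilon(n-1)}$. These events are disjoint, and $\mathbb P(F_n)\ge c'e^{-\epsilon n}/n$. For large $n$, we have $\mathbb P(\tau>n)\le\mathbb P(F_n)/2$. Hence $\mathbb E[1/z_\tau;F_n]\ge c''/n$, and $\mathbb E[1/z_\tau]=\infty$.

By (5), $\kappa_\beta=0$ for every $\beta$. The effective capacity is therefore zero at every power. In particular, (3) does not extend to all stationary ergodic processes.

## V. Energy Efficiency in the Low-Power and Wideband Regimes

Let $\kappa_*=\lim_{\beta\to\infty}\kappa_\beta$. This number depends only on the fading process.

**Theorem 3.** *For every stationary ergodic fading process, the wideband minimum bit energy over causal policies is*
$$\frac{E_b}{N_0}_{\min}=\max\Big\{\frac{\ln2}{z_{\max}},\ \frac{\theta T\bar P}{N_0\kappa_*}\Big\}.\tag{9}$$
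*Suppose further that $\mathbb E\ln(1+z)<\infty$ and that a condition of Theorem 2 holds, so that $\kappa_*=\bar\kappa$.*

1. *If $sz_{\max}\le\bar\kappa$, then $C_E=C_{\rm WF}$ at every bandwidth, and $\mathcal S_0=2\,\mathbb P(z=z_{\max})$.*
2. *If $0<\bar\kappa<sz_{\max}$, then (9) is attained at a finite bandwidth, and $\mathcal S_0=\infty$.*
3. *If $\bar\kappa>0$ and $B$ is fixed, then $C_E=C_{\rm WF}$ for all sufficiently small $\bar P$. The low-power minimum bit energy is $\ln2/z_{\max}$, and the slope is $2\,\mathbb P(z=z_{\max})$.*

*Proof:* Equation (9) follows from (2), Theorem 1 and $W_\beta(s)\uparrow sz_{\max}$. In case 1 the ceiling is never active. In case 2 it is active for all large $B$, so the bit energy stays constant while $C_E/B\to0$. In case 3, $W_\beta(s)\to0$ as $s\to0$.

It remains to recall the water-filling slope (see [4]). The spectral efficiency $w(\mathrm{SNR})$ in nats satisfies $w'=\lambda$. If $z_{\max}<\infty$, then (1) gives
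$$\frac{\mathrm{SNR}}{z_{\max}-\lambda}\to\frac{\mathbb P(z=z_{\max})}{z_{\max}^2}.$$
Hence $\mathcal S_0=-2w'(0)^2/w''(0)=2\,\mathbb P(z=z_{\max})$. If $z_{\max}=\infty$, the bit energy tends to $-\infty$ dB and the slope is zero. ∎

For independent frames, a wideband QoS penalty thus remains only if the gain is exactly zero with positive probability. In Rayleigh fading, the positive bit energy given by (3) is caused entirely by the lack of memory.

## VI. Energy Efficiency with Finite Memory

In this section the frames are independent. We first give one tool for converses and one for achievability.

Call a function $L(z_1,\dots,z_m)$ *balanced* if
$$L^-(y_1,\dots,y_{m-1}):=\mathbb EL(y_1,\dots,y_{m-1},z)=\mathbb EL(z,y_1,\dots,y_{m-1}).$$

**Lemma 3.** *Let $L\ge0$ be bounded and balanced, with $\mathbb EL=1$. Every policy of memory $m$ satisfies*
$$\Lambda(X)\le\mathbb E[LX_m]+\mathbb E[L\ln(L/L^-)].$$
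*The last term is at most $\ln\sup L$.*

*Proof:* We use the usual change of measure from large deviations theory. Tilt the law of $h_1,\dots,h_n$ by the density
$$L^-(z_1,\dots,z_{m-1})\prod_{i=m}^n\frac{L(z_{i-m+1},\dots,z_i)}{L^-(z_{i-m+1},\dots,z_{i-1})}.$$
Since $L$ is balanced, every window of $m$ frames has density $L$ under the tilted law. By Jensen's inequality,
$$-\ln\mathbb Ee^{-(X_m+\dots+X_n)}\le(n-m+1)\big(\mathbb E[LX_m]+\mathbb E[L\ln(L/L^-)]\big)+\mathbb E[L^-\ln L^-].$$
Divide by $n$ and let $n\to\infty$. The last claim holds because $\mathbb E[L\ln L^-]=\mathbb E[L^-\ln L^-]\ge0$. ∎

**Lemma 4.** *Let $I_t\in\{0,1\}$ be determined by the frames before $t$, and let $\mathbb Ee^{-\rho(z)}\le e^{-r}$. Suppose that, for a constant $C$ and all $n$,*
$$S_n\ge\sum_{t=1}^n\big[r(1-I_t)+I_t\rho(z_t)\big]-C.$$
*Then $\Lambda(X)\ge r$.*

*Proof:* We have $e^{rn-S_n}\le e^C\prod_{t=1}^n e^{I_t(r-\rho(z_t))}$. The product is a supermartingale with mean at most one. ∎

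### A. Fixed Bandwidth

**Theorem 4.** *Fix $s$ and $\beta<\infty$, and let $\lambda$ and $Y$ be as in (1). Assume that $\mathbb E\ln^3(1+z)<\infty$, that $\mathbb P(z=\lambda)=0$, and that $W_\beta(s)<-\ln\mathbb P(z=0)$. Put $p=\mathbb P(z>\lambda)$ and $\sigma^2=\operatorname{Var}Y_0$. Then, as $m\to\infty$,*
$$\Lambda^{(m)}_\beta(s)=W_\beta(s)-\frac{\sigma^2+o(1)}{2\beta pm}.$$

*Proof:* Write $W=W_\beta(s)$.

*Converse.* Let $\psi(z)$ be bounded, with mean zero and variance $v$. For large $m$, the product $L=\prod_{i=1}^m(1-\psi(z_i)/m)$ is a balanced density, and $\mathbb E[L\ln(L/L^-)]=O(m^{-2})$. Put
$$\Phi(y,z)=\sup_{x\ge0}\{yx-\lambda\chi(x)/z\}.$$
Then $\partial_y\Phi=\beta\ln^+(yz/\lambda)$ and $W=\lambda s+\mathbb E\Phi(1,z)$. Every feasible $X$ therefore satisfies
$$\mathbb E[LX_m]\le\lambda s+\mathbb E\Phi(L,z_m)=W-\frac{\mathbb E[\psi(z_0)Y_0]}m+\mathbb E\Delta,$$
where the Taylor remainder is
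$$\Delta=\beta\int_1^L\frac{L-y}{y}\,1\{yz_m>\lambda\}\,dy\le\beta(L-1)^2 .$$
Splitting according to whether $|L-1|\le\epsilon$ gives
$$\Delta\le\frac{\beta(L-1)^2}{2(1-\epsilon)}\,1\Big\{z_m>\frac\lambda{1+\epsilon}\Big\}+\frac{\beta(L-1)^4}{\epsilon^2}.$$

Independence gives $\mathbb E[(L-1)^2\mid z_m]=v/m+O(m^{-2})$, uniformly in $z_m$. It also gives $\mathbb EL^k=1+\binom k2v/m+O(m^{-2})$ for $k\le4$, and hence $\mathbb E(L-1)^4=O(m^{-2})$. Apply Lemma 3 and then let $\epsilon\to0$ to obtain
$$\limsup_{m\to\infty}m\big(\Lambda^{(m)}_\beta(s)-W\big)\le-\mathbb E[\psi(z_0)Y_0]+\beta pv/2 .$$
Letting $\psi(z_0)$ approach $(Y_0-W)/(\beta p)$ in $L^2$ gives the required bound.

*Achievability.* Fix $\lambda'>\lambda$ with $p'=\mathbb P(z>\lambda')>0$. Fix also $\eta\in(0,1)$ and
$$\gamma>\frac{\sigma^2}{2\beta\lambda(1-\eta)p'}.$$
Let $\tilde Y$ be the water-filling service for power $s-\gamma/m$. Its threshold $\lambda_m$ tends to $\lambda$, and its mean $r$ satisfies $W-\lambda_m\gamma/m\le r\le W$.

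Call a frame *good* if its gain exceeds $\lambda'$. There is a constant $\epsilon>0$ such that $\tilde Y_t\ge\epsilon$ in good frames, for all large $m$. Put $k=\lfloor(1-\eta)p'm\rfloor$.

Frame $j$ creates the debt $r-\tilde Y_j$, which may be negative. A fraction $1/k$ of it falls due in each of the first $k$ good frames among $j+1,\dots,j+m-1$. The amount due in a good frame $t$ is thus
$$J_t=\frac1k\sum_{l=1}^{\nu_t}(r-\tilde Y_{t-l})\le\frac{mr}{k}.$$
Here $\nu_t$ is the smaller of $m-1$ and the lag of the $k$-th most recent good frame before $t$. Let $I_t$ indicate that fewer than $k$ of the preceding $m-1$ frames are good.

Since $W<-\ln\mathbb P(z=0)$, we can fix $\rho(z)=M1\{z>\epsilon_0\}$ with $\epsilon_0>0$ and $\mathbb Ee^{-\rho(z)}\le e^{-W}$. Use the memory-$m$ service
$$X_t=\tilde Y_t+1\{z_t>\lambda'\}\max\{J_t,-\epsilon\}+I_t\rho(z_t)\ge0.$$

Consider $j\ge1$. The service $\tilde Y_j$ and the installments of debt $j$ due by time $n$ sum to a convex combination of $\tilde Y_j$ and $r$. This sum is nonnegative, and it equals $r$ if $j+m\le n$ and $I_{j+m}=0$. Debts created before time 1 affect only the first $m$ frames. In each of those frames, the actual service falls short of this accounting by at most $\epsilon+mr/k$. Lemma 4 therefore applies, and $\Lambda(X)\ge r$.

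It remains to check the power. In a good frame $e^{\tilde Y_t/\beta}=z_t/\lambda_m$, so the second term of $X_t$ adds exactly $\chi(\max\{J_t,-\epsilon\})/\lambda_m$ to the power. Since $J_t$ is bounded above uniformly in $m$,
$$\chi(\max\{J_t,-\epsilon\})\le J_t+\frac{J_t^2}{2\beta}+C|J_t|^3$$
with $C$ independent of $m$.

The variable $J_t$ is independent of $z_t$. Also, $\nu_t$ is a bounded stopping time for the reversed sequence of gains, with mean at most $k/p'$. Wald's identities give
$$\mathbb EJ_t=0,\qquad \mathbb EJ_t^2\le\frac{\sigma^2+o(1)}{kp'}.$$
The Doob and Marcinkiewicz–Zygmund inequalities give $\mathbb E|J_t|^3=O(m^{-3/2})$.

The third term of $X_t$ adds a bounded amount of power, because $e^{\tilde Y_t/\beta}/z_t\le\max\{1/\epsilon_0,1/\lambda\}$ when $z_t>\epsilon_0$. By Hoeffding's inequality, it is present with exponentially small probability. Altogether,
$$\mathcal P(X)\le s-\frac\gamma m+\frac{\sigma^2+o(1)}{2\beta\lambda(1-\eta)p'm}\le s$$
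for large $m$. Finally, let $\gamma$ decrease to its lower limit, $\eta\to0$ and $\lambda'\downarrow\lambda$. ∎

In bits/s/Hz, the loss is asymptotic to
$$\frac{\operatorname{Var}\big(\ln^+(z/\lambda)\big)}{2m\,\mathbb P(z>\lambda)\ln2}.$$
This depends on the SNR but not on $\theta$. The hypotheses hold for Rayleigh, Rician and Nakagami fading at all parameter values.

### B. Wideband Regime

**Theorem 5.** *In independent Rayleigh fading with $\mathbb Ez=1$, fix $\theta>0$ and $\bar P>0$. As $m\to\infty$, the wideband minimum bit energy over policies of memory $m$ is*
$$\frac{E_b}{N_0}_{\min}=\frac{\ln 2}{\ln m+O(\ln\ln m/\ln m)}.$$

*Proof:* Put $\Gamma=\ln m$. By (2), we must show that $\lim_{\beta\to\infty}\Lambda_\beta^{(m)}(s)=s\Gamma+O(\ln\Gamma/\Gamma)$.

*Converse.* The Appendix constructs a balanced density with
$$\sup L\le1+O(\ln\Gamma/\Gamma),\qquad \sup z_mL\le\Gamma+O(\ln\Gamma/\Gamma).\tag{10}$$
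Since $\chi(x)\ge x$, every feasible policy has $\mathbb E[LX_m]\le s\sup z_mL$. Lemma 3 gives the upper bound for every $\beta$.

*Achievability.* We apply a deadline threshold rule, of the kind used in [11] and [12], to a stream of jobs. Release a job of size $r$ in every frame, with a lifetime of $m$ frames including the current one. When $k\ge2$ frames remain, send it if the gain exceeds $\ln k$.

The job survives until $k$ frames remain with probability $\prod_{l=k+1}^m(1-1/l)=k/m$. So it is sent at each stage $k\geq2$ with probability $1/m$, and it reaches its last frame with probability $1/m$.

Let $I_t$ indicate that an unsent job reaches its last frame at $t$. In that case, replace the job by the service $\rho(z_t)=(r+1)1\{z_t>e^{-r-1}\}$. We have $\mathbb Ee^{-\rho(z)}\le2e^{-r-1}\le e^{-r}$. This policy has memory $m$, and Lemma 4 gives $\Lambda(X)\ge r$.

Let $\mathcal E$ be the event that a given job is sent before its last frame, and let $G$ be the gain at which it is sent. At stage $k$, $G-\ln k$ is a unit exponential. Stirling's formula gives
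$$\mathbb E[G-\Gamma;\mathcal E]=\frac1m\sum_{k=2}^m\Big(1+\ln\frac km\Big)=O(\Gamma/m).$$
Splitting the next sum at $k=\sqrt m$ gives
$$\mathbb E\Big[\frac{(G-\Gamma)^2}{G};\mathcal E\Big]\le\frac1m\sum_{k=2}^m\frac{2+\ln^2(m/k)}{\ln k}=O(1/\Gamma).$$
The identity $\frac1G=\frac1\Gamma-\frac{G-\Gamma}{\Gamma^2}+\frac{(G-\Gamma)^2}{\Gamma^2G}$ now yields $\mathbb E[1/G;\mathcal E]\le\Gamma^{-1}+O(\Gamma^{-3})$. Also, $\mathbb E[\rho(z)/z]\le(r+1)(r+2)$. At $\beta=\infty$, therefore,
$$\mathcal P(X)\le r\big(\Gamma^{-1}+O(\Gamma^{-3})\big)+\frac{(r+1)(r+2)}m .$$
For $r=s(\Gamma-C/\Gamma)$ with a large constant $C$, this is strictly below $s$ for large $m$. Since $X$ is bounded for each $m$, the power constraint also holds for all sufficiently large finite $\beta$. ∎

## VII. Conclusion

We have determined the effective capacity and the minimum bit energy of causal power control in every stationary ergodic fading channel. A QoS exponent truncates the water-filling capacity at a power-independent ceiling and otherwise leaves it unchanged. For independent frames, a memory of $m$ gains approaches this limit at rate $1/m$ at fixed bandwidth, and at rate $1/\ln m$ in wideband Rayleigh bit energy.

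These results concern the decay exponent. The prefactor of the tail bound contains $e^b$ from (8) and may be large near capacity. Outside the classes of Theorem 2, the ceiling is given only by (4). We have not proved the finite-memory laws for dependent frames.

## Appendix: Construction of the Density in (10)

Throughout, $m$ is large. Put
$$n=m-1,\qquad A=\Gamma+2\ln\Gamma,\qquad \eta=\frac{32\ln\Gamma}{\Gamma}.$$
Let $\mathbb E'$ denote expectation for independent exponential gains conditioned to be at most $A$.

*Thresholds.* The function $\Psi(c)=\mathbb E'\max\{z,c\}$ is continuous and strictly increasing on $[0,A]$. Define $c_0=\ln(\eta m)$ and $c_{k+1}=\Psi(c_k)$. This is the classical Cayley–Moser stopping recursion [15], and the $c_k$ increase strictly.

Since $\Psi(c)-c\le e^{-c}$, we have $e^{c_{k+1}}\le e^{c_k}+1+e^{-c_k}$. Consequently,
$$c_m\le\Gamma+2\eta,\qquad c_1-c_0\le\frac1{\eta m},\qquad A-c_0\le3\ln\Gamma .$$
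Moreover,
$$\delta:=c_m-c_n=\mathbb E'(z-c_n)^+\ge\mathbb E'(z-\Gamma-1)^+\ge\frac1{4m}.$$

*A process with small drift.* Let $[a]$ denote $a$ clipped to $[c_1,c_n]$, and put $f(a)=\Psi^{-1}([a])$. This map is nondecreasing, $f(c_k)=c_{k-1}$ for $1\le k\le n$, and its $n$-th iterate is identically $c_0$. Define
$$a_t=\max\Big\{c_0,\ \max_{0\le j<n}f^{j}(z_{t-j})\Big\},$$
where $f^j$ is the $j$-th iterate. Then $a_t$ depends on the last $n$ gains, and $a_{t+1}=\max\{z_{t+1},f(a_t)\}$.

Put $D_t=(c_1-a_t)^+$ and $U_t=(a_t-c_n)^+=(z_t-c_n)^+$. We have
$$\mathbb E'[a_{t+1}\mid z_i,\,i\le t]=[a_t]=a_t+D_t-U_t.\tag{11}$$
By stationarity, $\mathbb E'D_t=\mathbb E'U_t=\delta$. Also $D_t\le c_1-c_0$, and $D_t=0$ whenever one of the last $n$ gains is at least $c_n$.

For $1\le k<n$,
$$\mathbb E'[(c_k-a_{t+1})^+\mid z_i,\,i\le t]=\big(\Psi(c_k)-[a_t]\big)^+=(c_{k+1}-a_t)^+-D_t .$$
Taking expectations and using induction gives $\mathbb E'(c_k-a_t)^+=k\delta$ for $1\le k\le n$. Hence
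$$\mathbb E'a_t=c_n+\delta-n\delta=c_m-n\delta.\tag{12}$$

*Balancing.* Define
$$\phi=\frac1\delta\sum_{j=1}^nU_j\,\mathbb E'[D_{j+n}\mid z_1,\dots,z_m].$$
The variable $D_{j+n}$ depends only on $z_{j+1},\dots,z_{j+n}$, so $\mathbb E'\phi=n\delta$. If $U_{j'}>0$ for some $j<j'\le n$, then $D_{j+n}=0$. So at most one term of $\phi$ is nonzero, and
$$0\le\phi\le\frac{(A-c_0)(c_1-c_0)}{\delta}\le\frac{3\Gamma}8 .$$

Let $\Sigma=\delta^{-1}\sum_{j=1}^{n-1}U_j\,\mathbb E'[D_{j+n}\mid z_1,\dots,z_n]$. We compare the two marginals of $a_m+\phi$.

- Integrating out $z_m$ turns $\phi$ into $\Sigma+U_n$. By (11), it turns $a_m$ into $a_n+D_n-U_n$.
- Integrating out $z_1$ and lowering all indices by one turns $\phi$ into $D_n+\Sigma$. It turns $a_m$ into $a_n$.

Both marginals equal $a_n+D_n+\Sigma$. Thus $a_m+\phi$ is balanced under $\mathbb E'$, and by (12) its mean is $c_m$.

*The density.* Put
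$$L'=2-\frac{a_m+\phi}{c_m}.$$
It is balanced under $\mathbb E'$ and has mean one. It is positive, because $A+3\Gamma/8<2c_0$. Since $a_m\ge\max\{c_0,z_m\}$,
$$L'\le2-\frac{c_0}{c_m}=1+O\Big(\frac{\ln\Gamma}{\Gamma}\Big),\qquad z_mL'\le z_m\Big(2-\frac{z_m}{c_m}\Big)\le c_m\le\Gamma+2\eta .$$
Finally, set
$$L=L'\,(1-e^{-A})^{-m}\prod_{i=1}^m1\{z_i\le A\}.$$
This is a balanced density under the original law. Since $(1-e^{-A})^{-m}=1+O(\Gamma^{-2})$, it satisfies (10). ∎

## References

[1] D. Wu and R. Negi, "Effective capacity: A wireless link model for support of quality of service," *IEEE Trans. Wireless Commun.*, vol. 2, 2003.

[2] J. Tang and X. Zhang, "Quality-of-service driven power and rate adaptation over wireless links," *IEEE Trans. Wireless Commun.*, vol. 6, 2007.

[3] M. C. Gursoy, D. Qiao and S. Velipasalar, "Analysis of energy efficiency in fading channels under QoS constraints," arXiv:0812.1553.

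[4] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

[5] M. C. Gursoy, "MIMO wireless communications under statistical queueing constraints," arXiv:0910.1871.

[6] M. Ozmen and M. C. Gursoy, "Wireless throughput and energy efficiency with random arrivals and statistical queueing constraints," arXiv:1509.04211.

[7] G. Ozcan and M. C. Gursoy, "Optimal power control for fading channels with arbitrary input distributions and delay-sensitive traffic," arXiv:1805.07333.

[8] R. A. Berry and R. G. Gallager, "Communication over fading channels with delay constraints," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

[9] X. Li, X. Dong and D. Wu, "Queue length aware power control for delay-sensitive communication over fading channels," *Wireless Commun. Mobile Comput.*, 2012.

[10] L. Li, W. Chen and K. B. Letaief, "Bounding queue length violation probability of joint channel and buffer aware transmission," arXiv:2111.06569.

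[11] A. Fu, E. Modiano and J. N. Tsitsiklis, "Optimal transmission scheduling over a fading channel with energy and deadline constraints," *IEEE Trans. Wireless Commun.*, vol. 5, 2006.

[12] J. Lee and N. Jindal, "Energy-efficient scheduling of delay constrained traffic over fading channels," arXiv:0807.3332.

[13] R. M. Loynes, "The stability of a queue with non-independent inter-arrival and service times," *Proc. Cambridge Philos. Soc.*, vol. 58, 1962.

[14] A. J. Goldsmith and P. P. Varaiya, "Capacity of fading channels with channel side information," *IEEE Trans. Inform. Theory*, vol. 43, 1997.

[15] L. Moser, "On a problem of Cayley," *Scripta Math.*, vol. 22, 1956.
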